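# A short proof that isospectral hyperbolic surfaces have matching geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doyle and Rossetti proved that the Laplace spectrum of a closed hyperbolic surface, possibly non-orientable or disconnected, determines the numbers of orientation-preserving and orientation-reversing closed geodesics of each length. We give a short proof based on Möbius inversion. It does not use the prime geodesic theorem.

## 1. Introduction

A *surface* here is a compact hyperbolic surface without boundary, not necessarily orientable or connected. A *geodesic* is an oriented closed geodesic, with no preferred base point. Every geodesic $\gamma$ is an iterate of a unique primitive one. We write $\ell(\gamma)$ for the length of $\gamma$ and $\ell_0(\gamma)$ for the length of that primitive geodesic. The *sign* $\varepsilon(\gamma)$ is $+1$ if $\gamma$ preserves orientation and $-1$ if it reverses orientation. Two surfaces are *isospectral* if their Laplacians on functions have the same eigenvalues with the same multiplicities.

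**Theorem** (Doyle–Rossetti [3, Theorem 1]). *Isospectral surfaces have the same number of primitive geodesics of each length and sign. Hence they have the same number of geodesics of each length and sign.*

The second assertion follows from the first, because the $k$-th iterate of $\gamma$ has length $k\ell(\gamma)$ and sign $\varepsilon(\gamma)^k$.

### Previous work

For orientable surfaces the theorem is due to Huber [5], and it can be read off from Selberg's trace formula. In general, the trace formula gives only one weighted sum for each length, in which the two signs are mixed. The difficulty is to separate them.

Doyle and Rossetti [3] do this in four steps.

1. They use the prime geodesic theorem to bound the number of geodesics of a single length.
2. They order by divisibility the lengths at which the two surfaces disagree, and show that there are finitely many minimal ones.
3. For a minimal length $l$, they find large odd primes $p$ such that $pl$ is not a multiple of any other minimal length.
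4. They solve the trace formula relation at $pl$ for the discrepancy in orientation-reversing geodesics. A fractional-part estimate shows that this discrepancy violates the bound in step 1.

Their later paper on orbifolds [4] refers back to this argument. I know of no other proof.

### What is new

The new contribution is the proof. We first ignore signs and consider the geodesic analogue of the von Mangoldt function,
$$
\Lambda_X(l)=\sum_{\ell(\gamma)=l}\ell_0(\gamma),
$$
where the sum is over geodesics of the surface $X$. The proof consists of two observations.

* The spectrum determines $\Lambda_X$ up to an error that tends to zero (Lemma 1).
* Two such functions whose difference tends to zero are equal (Lemma 2).

So the spectrum determines the total number of primitive geodesics of each length. This total and the weighted sum then determine the number of each sign.

Lemma 1 replaces the prime geodesic theorem by one application of the trace formula to a bump function. Lemma 2 is the main new ingredient, and it replaces steps 2–4. It is an elementary statement about one integer-valued function, with no hyperbolic weights, no distinction between odd and even iterates, and no choice of primes.

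The idea of playing integrality against a bound for the geodesics of a single length comes from [3]. The Möbius function also appears there, in an illustrative example. The test function in Lemma 1 is standard; see for instance [6, §2]. No result of [3], [4] or [6] is used below.

## 2. The classical input

Let $X$ be a surface with Laplace eigenvalues $\lambda_j=\frac14+r_j^2$, where $r_j\in[0,\infty)\cup i(0,\frac12]$. Put
$$
w_X(l)=\sum_{\ell(\gamma)=l}\frac{\ell_0(\gamma)}{e^{l/2}-\varepsilon(\gamma)e^{-l/2}}\qquad(l>0).
$$
All terms of this sum are positive. We use three standard facts.

* There are finitely many geodesics of length at most any given bound.
* **Weyl's law:** $\#\{j:\lambda_j\le T\}\sim \operatorname{area}(X)\,T/4\pi$ as $T\to\infty$.
* **Selberg's trace formula** [7, 1]: for even $g\in C_c^\infty(\mathbb R)$, with $\hat g(r)=\int g(t)e^{irt}\,dt$,
$$
\sum_{l>0}w_X(l)\,g(l)=\sum_j\hat g(r_j)-\frac{\operatorname{area}(X)}{4\pi}\int_{\mathbb R}\hat g(r)\,r\tanh(\pi r)\,dr. \tag{1}
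$$

Textbooks usually state (1) for orientable surfaces [2, §9.5]. The appendix recalls where the sign in $w_X$ comes from.

By Weyl's law the spectrum determines the area, and hence the whole right side of (1). Taking $g$ supported very near $\pm l$, we see that **the spectrum determines $w_X$**.

## 3. The proof

**Lemma 1.** *For every surface $X$, we have $\Lambda_X(l)-e^{l/2}w_X(l)\to0$ as $l\to\infty$.*

*Proof.* For $\varepsilon=\pm1$,
$$
\left|1-\frac{e^{l/2}}{e^{l/2}-\varepsilon e^{-l/2}}\right|=\frac{e^{-l/2}}{e^{l/2}-\varepsilon e^{-l/2}}.
$$
Hence $|\Lambda_X(l)-e^{l/2}w_X(l)|\le e^{-l/2}w_X(l)$. We show that this upper bound tends to $0$.

Fix an even smooth function $\phi\ge0$, supported in $[-1,1]$, with $\phi(0)=1$. Apply (1) to
$$
g(t)=\phi(t-l)+\phi(t+l),\qquad \hat g(r)=2\cos(lr)\,\hat\phi(r).
$$
The left side of (1) is at least $w_X(l)$. For real $r$ we have $|\hat g(r)|\le2|\hat\phi(r)|$, and $\hat\phi$ decays rapidly. By Weyl's law, the integral and the sum over real $r_j$ are therefore bounded independently of $l$. There are finitely many non-real $r_j$, say $m$. Each lies in $i(0,\frac12]$, and so contributes at most $2e^{(l+1)/2}\int\phi$. Thus
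$$
\limsup_{l\to\infty}e^{-l/2}w_X(l)\le 2m\sqrt e\int\phi .
$$
We can choose $\phi$ with $\int\phi$ arbitrarily small. ∎

**Lemma 2.** *Let $d:(0,\infty)\to\mathbb Z$ be nonzero at only finitely many points of each interval $(0,T]$, and put*
$$
D(l)=\sum_{k\ge1}\frac lk\,d\!\left(\frac lk\right).
$$
*If $D(l)\to0$ as $l\to\infty$, then $d=0$.*

*Proof.* Choose $\delta>0$ such that $d$, and hence $D$, vanishes on $(0,\delta)$. Let $\mu$ be the Möbius function. Since $\sum_{k\mid n}\mu(k)$ is $1$ for $n=1$ and $0$ otherwise,
$$
l\,d(l)=\sum_{1\le k\le l/\delta}\mu(k)\,D(l/k). \tag{2}
$$
Like $d$, the function $D$ is nonzero at only finitely many points of each $(0,T]$. As $D\to0$, only finitely many $x$ satisfy $|D(x)|>\delta/2$. Let $C$ be the sum of $|D(x)|$ over these $x$. The points $l/k$ in (2) are distinct, so
$$
l\,|d(l)|\le C+\frac l\delta\cdot\frac\delta2=C+\frac l2. \tag{3}
$$
Since $d(l)$ is an integer, it vanishes for $l>2C$. Thus $d$ has finite support $S$.

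Now fix $l>0$. For $n=1,2,\dots$ we have
$$
D(nl)=\sum_{x\in S}x\,d(x)\,\mathbf 1_{\mathbb Z}(nl/x).
$$
Each of these finitely many terms is periodic in $n$ if $l/x$ is rational, and identically zero otherwise. So the sequence $D(nl)$ is periodic. It also tends to $0$, so it vanishes. In particular $D(l)=0$. Since $l$ was arbitrary, (2) gives $d=0$. ∎

**Proof of the Theorem.** Let $p_X^\pm(l)$ be the number of primitive geodesics of $X$ with length $l$ and sign $\pm1$. Put $p_X=p_X^++p_X^-$, so that
$$
\Lambda_X(l)=\sum_{k\ge1}\frac lk\,p_X\!\left(\frac lk\right).
$$
Let $M$ and $N$ be isospectral. Then $w_M=w_N$, so $\Lambda_M-\Lambda_N\to0$ by Lemma 1. Lemma 2, applied to $d=p_M-p_N$, gives $p_M=p_N$.

Suppose that $p_M^+\ne p_N^+$, and let $l$ be the least length at which they differ. Then
$$
a:=p_M^+(l)-p_N^+(l)=p_N^-(l)-p_M^-(l)\ne0 .
$$
The primitive geodesics shorter than $l$ match in length and sign, so their iterates contribute equally to $w_M(l)$ and $w_N(l)$. Therefore
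$$
0=w_M(l)-w_N(l)=a\,l\left(\frac1{2\sinh(l/2)}-\frac1{2\cosh(l/2)}\right)\neq0,
$$
a contradiction. Hence $p_M^+=p_N^+$ and $p_M^-=p_N^-$. ∎

## 4. A by-product

The same estimate recovers large-length multiplicities from the spectral invariant $w_X$ by an explicit formula.

**Corollary.** *For every surface $X$ and all sufficiently large $l$, the number $p_X(l)$ is the integer nearest to*
$$
q_X(l)=\frac1l\sum_{k\ge1}\mu(k)\,e^{l/(2k)}\,w_X(l/k).
$$

*Proof.* Let $\delta$ be the length of a shortest geodesic, and put $E(l)=\Lambda_X(l)-e^{l/2}w_X(l)$. The function $E$ is supported on lengths of geodesics, and it tends to $0$ by Lemma 1. Möbius inversion gives
$$
l\,\bigl(p_X(l)-q_X(l)\bigr)=\sum_{1\le k\le l/\delta}\mu(k)E(l/k).
$$
Estimating as in (3), with threshold $\delta/4$ in place of $\delta/2$, we get $|p_X(l)-q_X(l)|\le C'/l+\frac14$ for a constant $C'$. This is less than $\frac12$ for large $l$. ∎

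## Appendix. The sign in the trace formula

This computation is classical. It is included so that the reader can check (1) against the familiar orientable case.

Both sides of (1) are additive over components, so let $X=\Gamma\backslash\mathbb H$, where $\mathbb H$ is the upper half-plane. Put $u(z,z')=|z-z'|^2/(\operatorname{Im}z\operatorname{Im}z')$. By Abel inversion there is a smooth compactly supported function $K$ on $[0,\infty)$ with
$$
g(t)=\int_{\mathbb R}K\bigl(4\sinh^2(t/2)+s^2\bigr)\,ds .
$$
The operator on $L^2(X)$ with kernel $\sum_{\gamma\in\Gamma}K(u(z,\gamma z'))$ has trace $\sum_j\hat g(r_j)$. When the kernel is integrated over the diagonal, the identity element gives the area term. Each nontrivial conjugacy class $[\gamma]$, that is, each geodesic, gives the integral of $K(u(z,\gamma z))$ over a fundamental domain for the centralizer of $\gamma$. None of this uses an orientation.

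Write $l$, $l_0$, $\varepsilon$ for the length, primitive length and sign of $\gamma$. In suitable coordinates,
$$
\gamma(x+iy)=e^l(\varepsilon x+iy).
$$
The centralizer of $\gamma$ in $\Gamma$ is generated by the primitive element of which $\gamma$ is a power, and it has fundamental domain $1\le y<e^{l_0}$. With $c=e^{l/2}-\varepsilon e^{-l/2}$, we have
$$
u(z,\gamma z)=4\sinh^2(l/2)+(cx/y)^2 .
$$
Substituting $s=cx/y$ gives
$$
\int_1^{e^{l_0}}\!\!\int_{\mathbb R}K(u(z,\gamma z))\,\frac{dx\,dy}{y^2}
=\frac{g(l)}c\int_1^{e^{l_0}}\frac{dy}y
=\frac{l_0\,g(l)}{e^{l/2}-\varepsilon e^{-l/2}},
$$
which is the contribution of $\gamma$ to the left side of (1).
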